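\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{question}[theorem]{Question}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\uHom}{\underline{Hom}}
\DeclareMathOperator{\uEnd}{\underline{End}}
\DeclareMathOperator{\uExt}{\underline{Ext}}
\newcommand{\kk}{\Bbbk}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cN}{\mathcal{N}}
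\newcommand{\cX}{\mathcal{X}}

\begin{document}

\title[Fixed subrings of finite Cohen-Macaulay type]{Non-Gorenstein fixed subrings of finite Cohen-Macaulay type in dimension at least four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct connected graded noetherian domains of dimension four that have finite Cohen-Macaulay type and are not Gorenstein. They are generated in degree one, which is impossible for commutative algebras. They are second Veronese subrings of Artin-Schelter regular algebras with two generators. We prove that no other examples of dimension at least four occur as fixed subrings of semisimple Hopf actions on noetherian regular domains generated in degree one, provided that the Auslander map is bijective. Both results come from an extension of the algebraic McKay Correspondence to arbitrary dimension.
\end{abstract}

\subjclass[2020]{16G50, 16E65, 16G60, 16T05}
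\keywords{Artin-Schelter regular algebra, finite Cohen-Macaulay type, Hopf algebra action, McKay Correspondence, Veronese subring}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

We work over an algebraically closed field $\kk$ of characteristic zero. In this introduction $A$ is a noetherian Artin-Schelter (AS) regular algebra of dimension $d$ (Definition~\ref{def:AS}), and $H$ is a semisimple Hopf algebra acting on $A$ and preserving its grading. We abbreviate (maximal) Cohen-Macaulay to (M)CM.

Rings of finite CM type are plentiful in dimension two, by a theorem of Herzog \cite{He}. Simple hypersurface singularities give Gorenstein examples in every dimension. Non-Gorenstein examples of higher dimension are much scarcer. Auslander and Reiten \cite{AR} found two of dimension three: the second Veronese subring of $\kk[x,y,z]$ and the cone over the cubic scroll. They also proved that the former is the only singular quotient $\kk[x_1,\dots,x_d]^G$ of finite CM type with $d\geq 3$. Eisenbud and Herzog \cite{EH} showed that a commutative CM algebra of finite CM type that is generated in degree one and has dimension at least four must be Gorenstein. See \cite{LW} for an account of this work. Our subject is the corresponding problem in noncommutative algebra.

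\begin{question}\label{q:main}
Is there a noetherian connected graded CM algebra of dimension at least four that has finite CM type and is not AS Gorenstein? If so, which fixed subrings $A^H$ have these properties?
\end{question}

Finite CM type for noncommutative graded algebras was studied by J{\o}rgensen \cite{Jo} and Ueyama \cite{Ue}, who showed that it forces an isolated singularity. Mori and Ueyama \cite{MU2} treated quadric hypersurfaces, which are Gorenstein. In dimension two, Chan, Kirkman, Walton and Zhang \cite{CKWZ} proved that $A^H$ always has finite CM type; see also \cite{QWZ}. We know of no earlier example as in Question~\ref{q:main}.

We start from two arguments of \cite{CKWZ}. The proof of \cite[Theorem~C]{CKWZ} lifts an MCM module over $A^H$ to a module of depth at least two over a regular algebra, which is projective when $d=2$. The proof of \cite[Theorem~B]{CKWZ} reads off the quiver of $A\#H$ from the minimal resolution of $\kk$ over $A$. When $d>2$ the lift need not be projective. However, it is determined up to projective summands by its local cohomology complex, and the possible complexes are governed by the later terms of the same resolution.

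Let $e\in H$ be the idempotent integral. The \emph{Auslander map} is the natural map $A\#H\to \uEnd_{A^H}(A)$. For a finite group acting faithfully and linearly on a polynomial ring, it is bijective exactly when the group contains no reflections. Noncommutative criteria can be found in \cite{BHZ,LZ,MU1}.

\begin{introthm}[Theorem~\ref{thm:corr}]\label{thmA}
Suppose that $d\geq 2$ and that the Auslander map is bijective. Up to isomorphism and degree shift, the disjoint union of
\begin{enumerate}
\item[(a)] the simple $H$-modules, and
\item[(b)] the indecomposable objects of the derived category of graded $A\#H$-modules whose cohomology is finite dimensional, is killed by $e$, and lies in cohomological degrees $2,\dots,d-1$,
\end{enumerate}
embeds in the set of indecomposable MCM $A^H$-modules. This embedding is a bijection if $(A\#H)/(e)$ is finite dimensional.
\end{introthm}

The description of a module by its intermediate local cohomology is due to Horrocks \cite{Ho}, and its derived form appears in \cite{Wa}. Equivariant reflexive modules were already used to study CM type in \cite{AR}. The new feature here is that a noncommutative regular algebra can have very few relations. This answers the first part of Question~\ref{q:main}. Write $A^{(2)}=\bigoplus_n A_{2n}$.

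\begin{introthm}[Theorem~\ref{thm:example} and Example~\ref{ex:Aq}]\label{thmB}
Suppose that $d=4$ and that $A$ has two generators of degree $1$ and two defining relations, of degrees $3$ and $4$. Then $A^{(2)}$ is CM of dimension $4$, is not AS Gorenstein, and has exactly five indecomposable MCM modules up to degree shift. This applies to the domain
\[A=\kk\langle x,y\rangle/\big([x,[x,y]],\ [y,[y,[y,x]]]\big),\]
and to deformations of it that are module-finite over their centers.
\end{introthm}

After its degrees are halved, $A^{(2)}$ is generated in degree one. So neither the theorem of Eisenbud and Herzog nor that of Auslander and Reiten carries over unchanged. Our last result replaces the latter in the non-Gorenstein case.

\begin{introthm}[Theorem~\ref{thm:class}]\label{thmC}
Suppose that $A$ is a domain generated in degree one, that $d\geq 4$, that the Auslander map is bijective, and that $A^H$ is not AS Gorenstein. Then $A^H$ has finite CM type if and only if
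\[d=4,\qquad \dim A_1=2,\qquad A^H=A^{(2)}.\]
\end{introthm}

The proof does not use a classification of regular algebras. We do not treat Gorenstein fixed subrings, and we do not decide whether connected examples of dimension at least five exist outside the setting of Theorem~\ref{thmC}. Without connectedness there are examples in every dimension $d\geq 3$ (Example~\ref{ex:orders}).

Section~\ref{sec:prelim} collects background on regular algebras, smash products and local cohomology. Section~\ref{sec:corr} proves Theorem~\ref{thmA}, Section~\ref{sec:ex} constructs the examples, and Section~\ref{sec:class} proves Theorem~\ref{thmC}.

\section{Preliminaries}\label{sec:prelim}

Modules are graded right modules unless we say otherwise, and \emph{finite} means finitely generated. The shift is given by $M(n)_j=M_{n+j}$. We write $\Hom$ and $\Ext$ for morphisms and extensions of degree zero, and put $\uExt^i(M,N)=\bigoplus_n\Ext^i(M,N(n))$. The graded $\kk$-linear dual of $M$ is $M^*$, and its Hilbert series is $h_M(t)$.

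\subsection{Regular algebras}

\begin{definition}\label{def:AS}
A connected graded algebra $A$ is \emph{AS Gorenstein} of dimension $d$ and index $\ell$ if, on each side, it has injective dimension $d$, $\uExt^i_A(\kk,A)=0$ for $i\neq d$, and $\uExt^d_A(\kk,A)\cong\kk(\ell)$. It is \emph{AS regular} if in addition it has global dimension $d$ and finite Gelfand-Kirillov dimension.
\end{definition}

Let $A$ be noetherian and AS regular. Put $E^i=\uExt^i_A(\kk,\kk)$ and
\[b_{i,n}=\dim\Tor^A_i(\kk,\kk)_n,\qquad b_i=\textstyle\sum_n b_{i,n}=\dim E^i.\]
Then $h_A(t)=1/p(t)$ for $0<t<1$, where $p(t)=\sum(-1)^ib_{i,n}t^n$. The dual of the minimal free resolution of $\kk_A$ is a minimal free resolution of the left module $\kk(\ell)$. Hence
\begin{equation}\label{E:sym}\tag{E1.1.1}
b_{i,n}=b_{d-i,\ell-n}.
\end{equation}
Moreover, the Yoneda product $E^i\otimes E^{d-i}\to E^d$ is a perfect pairing \cite[Corollary~D]{LPWZ2}.

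\subsection{Smash products}

The following is in force for the rest of the paper.

\begin{hypothesis}
$A$ is a noetherian AS regular algebra of dimension $d\geq2$, and $H$ is a semisimple Hopf algebra acting on $A$ and preserving degrees. We fix a nonzero idempotent $e\in H$ and put
\[\Lambda=A\#H,\qquad B=e\Lambda e,\qquad \overline\Lambda=\Lambda/\Lambda e\Lambda .\]
The \emph{Auslander map} is the map $\Lambda\to\uEnd_B(\Lambda e)$ given by left multiplication.
\end{hypothesis}

If $e$ is the integral, then $B\cong A^H$ and $\Lambda e\cong A$, and we recover the setting of the introduction. Another choice of $e$ is needed only in Example~\ref{ex:orders}.

The algebra $\Lambda$ is noetherian, is free over $A$ on both sides, and has global dimension $d$; see \cite[Section~2.1]{CKWZ}. We regard $H=\Lambda/\Lambda_{\geq1}$ as a $\Lambda$-module. It equals $\kk\otimes_A\Lambda$ on the right and $\Lambda\otimes_A\kk$ on the left. Thus $\uExt^i_\Lambda(H,\Lambda)=\Lambda\otimes_A\uExt^i_A(\kk,A)$, which gives
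\begin{equation}\label{E:gor}\tag{E1.2.1}
\uExt^i_\Lambda(H,\Lambda)=0 \quad (i\neq d),\qquad \uExt^d_\Lambda(H,\Lambda)\cong H(\ell)\ \text{ as left $\Lambda$-modules}.
\end{equation}
Every $B$-submodule $U$ of $\Lambda e$ satisfies $U=(U\Lambda)e$. By this and its left-hand version, $B$ is noetherian, and $\Lambda e$ and $e\Lambda$ are finite over $B$.

Suppose that $H=\kk G$ is a group algebra. Then $G$ acts on the algebra $\bigoplus_i E^i$ by automorphisms, and $\uExt_\Lambda=\uExt_A^G$. The action has \emph{trivial homological determinant} if $G$ acts trivially on the line $E^d$. In that case $A^G$ is AS Gorenstein \cite[Theorem~3.3]{JZ}.

\subsection{Local cohomology}

For a noetherian, locally finite, $\mathbb N$-graded algebra $C$, put $\Gamma_\fm=\varinjlim\uHom_C(C/C_{\geq n},-)$.

\begin{definition}
A finite $B$-module $M$ is \emph{MCM} if $R^i\Gamma_\fm(M)=0$ for all $i\neq d$. We say that $B$ has \emph{finite CM type} if there are only finitely many indecomposable MCM $B$-modules, up to isomorphism and degree shift.
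\end{definition}

For $B=A^H$ this agrees with the definition in \cite{CKWZ}. Indeed, $A^H$ is CM of cohomological dimension $d$ and has a balanced dualizing complex \cite[Lemmas~4.2 and~4.3]{CKWZ}.

\begin{lemma}\label{lem:lc}
Let $N$ be a finite $\Lambda$-module, and let $C$ be a bounded complex of finite $\Lambda$-modules.
\begin{enumerate}
\item $R^i\Gamma_\fm(\Lambda)=0$ for $i\neq d$, and each $R^i\Gamma_\fm(N)$ is graded artinian.
\item If $R^i\Gamma_\fm(C)=0$ for all $i<d$, then the minimal projective resolution of $C$ lies in cohomological degrees $\geq0$.
\item The local cohomology of $Ne$ over $B$ is given by $R^i\Gamma_\fm(Ne)\cong R^i\Gamma_\fm(N)e$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{E:gor}, only the $d$-th term of the minimal injective resolution of $\Lambda$ has nonzero socle, and that socle is finite dimensional. This gives the vanishing. It also shows that $R^d\Gamma_\fm(\Lambda)$ embeds in a finite sum of shifts of $\Lambda^*$, which is artinian because $\Lambda$ is left noetherian. The claim for $N$ follows by induction on its projective dimension.

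(2) Let $F$ be the minimal resolution, and let $F^a$ be its first nonzero term. By \eqref{E:gor}, $\uExt^{d+j}_\Lambda(H,C)$ is the $j$-th cohomology of $F\otimes_\Lambda H(\ell)$. This complex has zero differential, so $\uExt^{d+a}_\Lambda(H,C)\neq0$. On the other hand, $\uExt^i_\Lambda(H,C)=\uExt^i_\Lambda(H,R\Gamma_\fm C)$ vanishes for $i<d$. Hence $a\geq0$.

(3) We argue as in \cite[Section~8]{AZ}. Since $Ne=\uHom_\Lambda(e\Lambda,N)$, there are spectral sequences
\[\uExt^p_\Lambda\big(\Tor^B_q(B/B_{\geq n},e\Lambda),N\big)\Longrightarrow \uExt^{p+q}_B(B/B_{\geq n},Ne).\]
The Tor modules are finite dimensional, because $e\Lambda$ is finite over the noetherian algebra $B$. For $q\geq1$ they live in degrees $\geq n$, so the transition map from index $n'$ to index $n$ is zero when $n'\gg n$. For $q=0$ we get $e\Lambda/B_{\geq n}\Lambda$, and the submodules $B_{\geq n}\Lambda$ are cofinal with the submodules $e\Lambda_{\geq n}$. Now pass to the direct limit.
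\end{proof}

\section{A correspondence for Cohen-Macaulay modules}\label{sec:corr}

In this section we prove Theorem~\ref{thmA}. Let $\mathsf D$ be the bounded derived category of finite $\Lambda$-modules. We identify it with the category of bounded complexes of arbitrary graded modules having finite cohomology.

\begin{definition}
\begin{enumerate}
\item Let $\cX\subset\mathsf D$ consist of the complexes $X$ such that each $H^i(X)$ is finite dimensional and killed by $e$, and $H^i(X)=0$ unless $2\leq i\leq d-1$.
\item Let $\cN$ be the category of finite $\Lambda$-modules $N$ with $\tau_{\leq d-1}R\Gamma_\fm(N)\in\cX$. Let $\underline\cN$ be its quotient by the maps that factor through projective modules.
\item A \emph{standard triangle} is an exact triangle $Q\to X\xrightarrow{\pi}N\to Q[1]$ in $\mathsf D$ in which $X\in\cX$, $N$ is a module, and $Q$ is a bounded complex of finite projective modules in cohomological degrees $\geq1$.
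\end{enumerate}
\end{definition}

\subsection{Modules over the smash product}

\begin{lemma}\label{lem:tri}
\begin{enumerate}
\item In a standard triangle, $N\in\cN$ and $N\cong\ker(Q^1\to Q^2)$.
\item Every $X\in\cX$, and every $N\in\cN$, occurs in a standard triangle.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $R\Gamma_\fm(X)=X$, and $R^i\Gamma_\fm(Q)=0$ for $i\leq d$ by Lemma~\ref{lem:lc}(1). Hence $\tau_{\leq d-1}R\Gamma_\fm(N)\cong X$. Since $H^0(X)=H^1(X)=0$, we also get $N\cong H^1(Q)$.

(2) Given $X$, choose a bounded resolution $P$ by finite projective modules, and let $Q\subset P$ be the subcomplex of terms in degrees $\geq1$. Then $P/Q$ has cohomology only in degree $0$, and we take $N=H^0(P/Q)$.

Given $N$, put $X=\tau_{\leq d-1}R\Gamma_\fm(N)$, and let $C$ be the cone of the natural map $X\to N$. Then $R^i\Gamma_\fm(C)=0$ for $i<d$. By Lemma~\ref{lem:lc}(2), we may take $Q$ to be the minimal resolution of $C[-1]$.
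\end{proof}

The next result is our version of Horrocks' correspondence.

\begin{proposition}\label{prop:hor}
The categories $\underline\cN$ and $\cX$ are equivalent, compatibly with degree shifts.
\end{proposition}

\begin{proof}
Take two standard triangles, and mark the terms of the second with primes. The cohomology of $X$ is finite dimensional and lies in degrees $\leq d-1$. So \eqref{E:gor} gives $\Hom_{\mathsf D}(X,P[j])=0$ for every finite projective module $P$ and every $j\leq0$. Hence $\Hom_{\mathsf D}(X,Q')=\Hom_{\mathsf D}(X,Q'[1])=0$, and composition with $\pi'$ is an isomorphism
\[\Hom_{\mathsf D}(X,X')\cong\Hom_{\mathsf D}(X,N').\]

Next, $\Hom_{\mathsf D}(Q,N')=0$ because $Q^0=0$. So composition with $\pi$ is a surjection $\Hom_\Lambda(N,N')\to\Hom_{\mathsf D}(X,N')$. A map in its kernel factors through a morphism $Q[1]\to N'$, and hence through the projective module $Q^1$. Conversely, a map that factors through a projective module lies in the kernel, since $\Hom_{\mathsf D}(X,P)=0$.

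Thus each $f\colon N\to N'$ determines a unique $g\colon X\to X'$ with $f\pi=\pi'g$. Every $g$ arises in this way, and $g=0$ exactly when $f$ factors through a projective module. Choosing a standard triangle for each $N\in\cN$ therefore gives a fully faithful functor $\underline\cN\to\cX$. Taking $f=\mathrm{id}$ shows that $X$ is independent of this choice up to isomorphism. By Lemma~\ref{lem:tri}, the functor is dense.
\end{proof}

\subsection{Modules over the fixed subring}

\begin{proposition}\label{prop:e}
\begin{enumerate}
\item If the Auslander map is bijective, then $N\mapsto Ne$ is a fully faithful functor from $\cN$ to the category of MCM $B$-modules.
\item If $\overline\Lambda$ is finite dimensional, then the Auslander map is bijective and this functor is an equivalence.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The module $Ne$ is MCM by Lemma~\ref{lem:lc}(3). The natural map $N'\to\uHom_B(\Lambda e,N'e)$ is bijective for $N'=\Lambda$, and so for finite projective $N'$. Both sides are left exact in $N'$, so it is bijective for all $N'\in\cN$ by Lemma~\ref{lem:tri}. By adjunction,
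\[\Hom_\Lambda(N,N')=\Hom_\Lambda(N,\uHom_B(\Lambda e,N'e))=\Hom_B(Ne,N'e).\]

(2) The first assertion is known in closely related settings \cite{BHZ,MU1}, and we include the short proof. The kernel and cokernel of the multiplication $\mu\colon\Lambda e\otimes_Be\Lambda\to\Lambda$ are finite and are killed by $e$. Hence they are finite dimensional. Since $d\geq2$, \eqref{E:gor} shows that $\uHom_\Lambda(\mu,\Lambda)$ is bijective, and this is the Auslander map.

Now let $M$ be an MCM $B$-module, and put $L=M\otimes_Be\Lambda$, so that $Le=M$. For $i<d$, Lemma~\ref{lem:lc}(1,3) shows that $R^i\Gamma_\fm(L)$ is an artinian $\overline\Lambda$-module. It is therefore finite dimensional. Let $N$ be the cone of $\tau_{\leq1}R\Gamma_\fm(L)\to L$. This is a finite module, namely an extension of $R^1\Gamma_\fm(L)$ by $L/\Gamma_\fm(L)$, and $Ne\cong M$. Its local cohomology vanishes in degrees $0$ and $1$, and agrees with that of $L$ in higher degrees. Hence $N\in\cN$.
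\end{proof}

\begin{theorem}\label{thm:corr}
Suppose that the Auslander map is bijective. Up to isomorphism and degree shift, the disjoint union of the simple $H$-modules and the indecomposable objects of $\cX$ embeds in the set of indecomposable MCM $B$-modules. If $\overline\Lambda$ is finite dimensional, then this embedding is a bijection.
\end{theorem}

\begin{proof}
The category $\cN$ is Krull-Schmidt and contains the finite projective modules. Up to shift, its indecomposable projective objects are the modules $S\otimes_H\Lambda$ with $S$ a simple $H$-module. Its other indecomposable objects correspond to those of $\underline\cN$. Now apply Propositions~\ref{prop:hor} and~\ref{prop:e}.
\end{proof}

We shall construct objects of $\cX$ in the following standard way.

\begin{remark}\label{rem:glue}
Let $U,V\in\cX$ have cohomology in degrees $\leq c$ and $>c$, respectively. A morphism $\varphi\colon V\to U[1]$ defines $X_\varphi\in\cX$ by a triangle $U\to X_\varphi\to V\xrightarrow{\varphi}U[1]$. This is the truncation triangle of $X_\varphi$, which is functorial. Hence $X_\varphi\cong X_{\varphi'}$ if and only if $\varphi$ and $\varphi'$ lie in the same orbit of $\Aut U\times\Aut V$. Likewise, $X_\varphi$ is indecomposable if and only if the triple $(U,V,\varphi)$ is.
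\end{remark}

\section{Algebras of finite Cohen-Macaulay type}\label{sec:ex}

In this section we prove Theorem~\ref{thmB}.

\begin{proposition}\label{prop:five}
Suppose that $d=4$, that $A$ is generated in degree one, and that a minimal set of homogeneous relations of $A$ contains exactly one relation of even degree. Then $A^{(2)}$ has exactly five indecomposable MCM modules, up to degree shift.
\end{proposition}

\begin{proof}
Let $G=\{1,g\}$ act on $A_j$ by $g=(-1)^j$. Take $H=\kk G$ and $e=(1+g)/2$, so that $B\cong A^{(2)}$. For $a\in A_1$ we have $a=ea+ae$. Hence $\overline\Lambda=\kk$, and the modules killed by $e$ are the direct sums of shifts of the sign module $S$.

The space $\uExt^2_\Lambda(S,S)=(E^2)^G$ is dual to the space of minimal relations of even degree, so it is one dimensional. Let $n$ be the degree of the even relation. An object of $\cX$ has cohomology $U\otimes S$ in degree $2$ and $V\otimes S$ in degree $3$, for some finite dimensional graded vector spaces $U$ and $V$. By Remark~\ref{rem:glue}, it is classified by an element of $\Ext^2_\Lambda(V\otimes S,U\otimes S)$, that is, by a linear map $V\to U$ of degree $n$. Up to shift there are three indecomposable such maps:
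\[0\to\kk,\qquad \kk\to0,\qquad \kk\xrightarrow{\ \sim\ }\kk(-n).\]
There are two simple $H$-modules, so Theorem~\ref{thm:corr} gives five modules in all.
\end{proof}

Four of these modules are $A^{(2)}$ and the odd parts of $A$ and of the second and third syzygies of $\kk_A$. The fifth comes from the even relation.

\begin{theorem}\label{thm:example}
Suppose that $d=4$ and that $A$ has two generators of degree $1$ and two defining relations, of degrees $3$ and $4$. Then $B=A^{(2)}$ is CM of dimension $4$, is not AS Gorenstein, and has exactly five indecomposable MCM modules, up to degree shift.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:five}, it remains to show that $B$ is not AS Gorenstein. By \eqref{E:sym} we have $\ell=7$, so $R^4\Gamma_\fm(A)\cong A^*(7)$ as a graded vector space. The local cohomology of $A$ is the same over $A$ as over $B$ \cite[Lemma~3.11(1)]{CKWZ}. Hence $R^4\Gamma_\fm(B)$ is the even part of $A^*(7)$. Its highest nonzero component is $(A_1)^*$, in degree $-8$, and this component lies in the socle. Since $B$ is CM, it follows that
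\[\uExt^4_B(\kk,B)=\uHom_B(\kk,R^4\Gamma_\fm(B))\]
has dimension at least two.
\end{proof}

Several families of regular algebras of this kind are described in \cite{LPWZ1}. Here is a familiar one.

\begin{example}\label{ex:Aq}
For $q\in\kk^\times$, let $A_q$ have generators $x,y,u,v$ of degrees $1,1,2,3$ and relations
\begin{align*}
yv&=qvy, & uv&=q^{-1}vu, & uy&=yu+v,\\
xv&=vx+(q^{-1}-1)u^2, & xy&=qyx+u, & xu&=q^{-1}ux.
\end{align*}
This is an iterated Ore extension, obtained by adjoining $v,y,u,x$ in that order. The only compatibility that is not immediate concerns the last skew derivation $\delta$. Since $u^2y-yu^2=uv+vu$, we have
\[\delta(yv-qvy)=uv-qvu-(1-q)(uv+vu)=quv-vu=0.\]
Graded Ore extensions by automorphisms and skew derivations preserve AS regularity \cite{AST}. So $A_q$ is a noetherian AS regular domain of dimension $4$. It is generated by $x$ and $y$, and
\[p(t)=(1-t)^2(1-t^2)(1-t^3)=1-2t+t^3+t^4-2t^6+t^7 .\]
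By \eqref{E:sym}, it has two minimal relations, of degrees $3$ and $4$. Thus Theorem~\ref{thm:example} applies. With its degrees halved, $A_q^{(2)}$ has four generators of degree one, and its Hilbert series is $(1+t+2t^2)/\big((1-t)^3(1-t^3)\big)$.

For $q=1$ we obtain the enveloping algebra displayed in Theorem~\ref{thmB}. In general, $A_q$ is the positive part of the quantum group $U_\zeta(\mathfrak{so}_5)$, where $\zeta^2=q$. If $\zeta$ is a root of unity of odd order at least $5$, then $A_q$ is module-finite over its center \cite{DK}, and hence so is $A_q^{(2)}$. This completes the proof of Theorem~\ref{thmB}.
\end{example}

The same method shows why connectedness belongs in Question~\ref{q:main}.

\begin{example}\label{ex:orders}
Let $d\geq3$, and let the cyclic group $G$ of order $d-1$ act faithfully by scalars on $A=\kk[x_1,\dots,x_d]$. Take $H=\kk G$ and $e=1-\varepsilon$, where $\varepsilon$ is the idempotent integral. Then $B$ is an order over $A^G$.

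Since $\varepsilon A_1\varepsilon=0$, we have $\overline\Lambda=\kk$. Also $\uExt^i_\Lambda(\kk,\kk)=(\bigwedge^iA_1^*)^G=0$ for $1\leq i\leq d-2$. So every object of $\cX$ is the direct sum of its shifted cohomology modules, and $\cX$ has $d-2$ indecomposable objects up to degree shift. By Theorem~\ref{thm:corr}, $B$ has $(d-1)+(d-2)=2d-3$ indecomposable MCM modules.

The canonical module $R^d\Gamma_\fm(B)^*$ is a shift of $(eH\otimes\theta)\otimes_H\Lambda e$, where $\theta$ is the determinant character or its inverse. As $\theta$ is nontrivial, the canonical module has a shift of $\varepsilon\Lambda e$ as a summand. This summand is not projective, by Proposition~\ref{prop:e}. Hence $B$ is not a Gorenstein order. For $d=3$ it is the Veronese ring of \cite{AR}.
\end{example}

\section{A noncommutative version of the theorem of Auslander and Reiten}\label{sec:class}

In this section $e$ is the integral, so $B\cong A^H$. We obtain numerical restrictions from Theorem~\ref{thm:corr}, and then prove Theorem~\ref{thmC}.

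\medskip
\noindent\emph{Notation.} Put $D=\dim H$ and $T=(1-e)H$. Thus $H=\kk\oplus T$, where $T$ is killed by $e$, and $\dim\End_H(T)=D-1$. Put
\[m_{i,n}=\dim\Ext^i_\Lambda(\kk,\kk(-n)),\qquad m_i=\textstyle\sum_n m_{i,n}.\]
If $H=\kk G$, then $m_i=\dim (E^i)^G$.

\subsection{Quivers of higher extensions}

\begin{lemma}\label{lem:count}
We have $\dim\Ext^i_\Lambda(T,T(-n))=b_{i,n}(D-2)+m_{i,n}$. This number is zero if $b_{i,n}=0$.
\end{lemma}

\begin{proof}
Let $V$ be a finite dimensional $H$-module in degree zero. Then $\Ext^i_\Lambda(H,V(-n))=\Ext^i_A(\kk,V(-n))$. Since $H$ is semisimple, $H\cong(\Lambda\otimes_A\kk)^*$ as right modules. So $\Ext^i_\Lambda(V,H(-n))$ is dual to $\Tor^A_i(V,\kk)_n$. Both spaces therefore have dimension $b_{i,n}\dim V$. Now use $H=\kk\oplus T$ in each variable.
\end{proof}

A \emph{graded quiver} is a finite quiver with an integer degree attached to each arrow. A \emph{graded representation} consists of a finite dimensional graded vector space at each vertex and a linear map of the prescribed degree for each arrow. In the quivers below, every vertex is a source or a sink.

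\begin{lemma}\label{lem:cover}
If the underlying graph of such a graded quiver is not a union of Dynkin diagrams of types $A$, $D$, $E$, then it has indecomposable graded representations of arbitrarily large dimension.
\end{lemma}

\begin{proof}
We may assume that the quiver is connected. Graded representations are ordinary representations of the $\mathbb Z$-covering quiver defined by the degrees. A finite component of the covering has trivial stabilizer in $\mathbb Z$, so it is isomorphic to the original quiver. It is not Dynkin, and hence has indecomposable representations of unbounded dimension. An infinite component contains arbitrarily large finite connected subquivers. Each of these supports an indecomposable representation, with $\kk$ at every vertex and the identity on every arrow.
\end{proof}

For $2\leq i\leq d-2$, let $\mathcal Q_i$ be the following graded quiver. It has one source and one sink for each nontrivial simple $H$-module. The arrows from the source $S$ to the sink $S'$ form a homogeneous basis of $\uExt^i_\Lambda(S,S')$.

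\begin{proposition}\label{prop:dynkin}
Suppose that $D\geq2$ and that $\cX$ has finitely many indecomposable objects up to degree shift. Let $2\leq i\leq d-2$. Then the graph of $\mathcal Q_i$ is a union of Dynkin diagrams, and
\begin{equation}\label{E:tits}\tag{E4.3.1}
b_i(D-2)+m_i<2(D-1).
\end{equation}
\end{proposition}

\begin{proof}
A graded representation of $\mathcal Q_i$ amounts to semisimple modules $V$ and $U$ killed by $e$, together with an element of
\[\Ext^i_\Lambda(V,U)=\Hom_{\mathsf D}\big(V[-i-1],U[-2][1]\big).\]
By Remark~\ref{rem:glue}, an indecomposable representation gives an indecomposable object of $\cX$ whose cohomology is $U\oplus V$. These cohomology modules have bounded dimension, so Lemma~\ref{lem:cover} gives the first assertion.

The Tits form of $\mathcal Q_i$ is therefore positive definite. At the dimension vector of $V=U=T$, its value is $2\dim\End_H(T)-\dim\uExt^i_\Lambda(T,T)$. Now apply Lemma~\ref{lem:count}.
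\end{proof}

\subsection{Algebras with two generators and two relations}

Suppose now that $A$ is a domain. Let $F$ be the minimal free resolution of $\kk_A$, and let $\Omega^j\subset F_{j-1}$ be the image of $F_j$. For $1\leq j\leq d$, the module $\Omega^j$ is nonzero and torsion-free. Hence
\begin{equation}\label{E:rank}\tag{E4.3.2}
\rk\Omega^1=1,\qquad b_j=\rk\Omega^j+\rk\Omega^{j+1}\geq2\quad(1\leq j\leq d-1).
\end{equation}

\begin{lemma}\label{lem:gap}
Suppose that $A$ is a domain generated in degree one, that $d\geq4$, and that $b_1=b_2=2$. Let $i\in\{2,d-2\}$. If $b_{i,n}\neq0$ and $b_{j,n'}\neq0$ with $j=i\pm1$, then $|n-n'|\geq2$.
\end{lemma}

\begin{proof}
By \eqref{E:sym} we may take $i=2$. Let $r\leq s$ be the degrees of the two relations. We must show that $r\geq3$, and that $\Omega^3$ vanishes in degrees $\leq s+1$. By \eqref{E:rank}, the modules $\Omega^2\subset A(-1)^2$ and $\Omega^3\subset A(-r)\oplus A(-s)$ both have rank one.

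Let $j\in\{2,3\}$. We claim that $\Omega^j$ contains no nonzero homogeneous column $z$ with both entries in $A_1$. If the entries are linearly dependent, then $z=ca$ with $c$ a scalar column and $a\in A_1$. As $F_{j-1}/\Omega^j$ is torsion-free, we get $c\in\Omega^j$, contrary to minimality. Suppose instead that they are independent. The last map $F_d\to F_{d-1}$ is also given by a column whose entries form a basis of $A_1$, since the dual of $F$ resolves $\kk(\ell)$. So $F_{j-1}/zA$ is isomorphic to a shift of $\Omega^{d-1}$, which is torsion-free. Its submodule $\Omega^j/zA$ has rank zero, and hence is zero. Then $\Omega^j$ is free, contrary to $d\geq4$. This proves the claim.

The claim for $j=2$ gives $r\geq3$. Suppose that $0\neq z\in\Omega^3$ is homogeneous of degree at most $s+1$. By minimality and the torsion-freeness of $F_2/\Omega^3$, both entries of $z$ are nonzero and of positive degree. Hence $\deg z=s+1$. Now
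\[h_{\Omega^3}=(1-2t+t^r+t^s)h_A-1,\qquad h_{zA}=t^{s+1}h_A.\]
Since $zA\subset\Omega^3$, the polynomial $\psi(t)=1-2t+t^r+t^s-t^{s+1}$ is positive on $(0,1)$. We have $\psi(1)=0$ and $\psi'(1)=r-3\geq0$, so positivity forces $r=3$. It then forces $\psi''(1)=6-2s\geq0$, so $s=3$. Thus both entries of $z$ lie in $A_1$, which contradicts the claim.
\end{proof}

These gaps allow us to count extensions between modules that are not semisimple.

\begin{proposition}\label{prop:four}
Assume the hypotheses of Proposition~\ref{prop:dynkin} and Lemma~\ref{lem:gap}. If $i\in\{2,d-2\}$ and $b_{i,n}\neq0$, then
\begin{equation}\label{E:four}\tag{E4.5.1}
m_1+m_{i,n}+b_{i,n}(D-2)\leq1.
\end{equation}
\end{proposition}

\begin{proof}
Put $\alpha=2(D-2)+m_1$ and $\beta=b_{i,n}(D-2)+m_{i,n}$. Consider $\Lambda$-modules $M=M_0\oplus M_1$ and $N=N_n\oplus N_{n+1}$ whose four homogeneous components all equal $T$ as $H$-modules. They are killed by $e$. Each of the two module structures is given by an arbitrary element of
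\[\Hom_H(T\otimes_H\Lambda_1,T)=\Ext^1_\Lambda(T,T(-1)),\]
a space of dimension $\alpha$ by Lemma~\ref{lem:count}. So the pairs $(M,N)$ form an affine space of dimension $2\alpha$. Their isomorphism classes are the orbits of $\Aut_H(T)^4$, a group of dimension $4(D-1)$.

By assumption, only finitely many objects of $\cX$ have cohomology modules with prescribed Hilbert series. Hence there are finitely many orbits, and one of them is dense. For a pair $(M,N)$ in that orbit,
\[\dim(\Aut M\times\Aut N)=4(D-1)-2\alpha.\]

The degree of a component of $N$ exceeds that of a component of $M$ by $n-1$, $n$ or $n+1$. By Lemmas~\ref{lem:count} and~\ref{lem:gap}, $\Ext^{i-1}_\Lambda$ and $\Ext^{i+1}_\Lambda$ vanish on all four pairs of components. The long exact sequences then show that $\dim\Ext^i_\Lambda(M,N)$ is the sum of the dimensions for these four pairs. The pairs $(M_0,N_n)$ and $(M_1,N_{n+1})$ contribute $\beta$ each, so $\dim\Ext^i_\Lambda(M,N)\geq2\beta$.

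Apply Remark~\ref{rem:glue} to $N[-2]$ and $M[-i-1]$. It shows that $\Aut M\times\Aut N$ has finitely many orbits on $\Ext^i_\Lambda(M,N)$. The diagonal scalars act trivially, so
\[2\beta\leq4(D-1)-2\alpha-1.\]
Thus $\alpha+\beta\leq2D-3$, which is \eqref{E:four}.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{thm:class}
Suppose that $A$ is a domain generated in degree one, that $d\geq4$, that the Auslander map is bijective, and that $A^H$ is not AS Gorenstein. Then $A^H$ has finite CM type if and only if $d=4$, $\dim A_1=2$ and $A^H=A^{(2)}$.
\end{theorem}

\begin{proof}
Suppose first that the three conditions hold. The automorphism acting on $A_j$ by $(-1)^j$ acts on $E^4$ by $(-1)^\ell$. Its fixed subring is not AS Gorenstein, so $\ell$ is odd. Since $\sum(-1)^ib_i=0$ and $b_1=b_3=2$, we have $b_2=2$. By \eqref{E:sym}, the degrees of the two relations add up to $\ell$. Exactly one of them is even, and Proposition~\ref{prop:five} applies.

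Conversely, suppose that $A^H$ has finite CM type. By Theorem~\ref{thm:corr}, $\cX$ has finitely many indecomposable objects up to degree shift. We have $D\geq2$, because $A$ is AS Gorenstein. If $D\leq3$, then $H=\kk G$ with $G$ cyclic of order $D$ \cite{Zh}, and $G$ acts nontrivially on $E^d$.

\smallskip
\emph{Step 1: $b_i=2$ for $1\leq i\leq d-1$.} Let $2\leq i\leq d-2$. We first show that $b_i\leq2$.

If $D\geq4$, this follows from \eqref{E:tits}.

If $D=3$, let $n_0,n_1,n_2$ be the multiplicities in $E^i$ of the characters $1,\chi,\chi^2$ of $G$. Up to transposition, the numbers of arrows from the two sources of $\mathcal Q_i$ to its two sinks form the matrix $\left(\begin{smallmatrix}n_0&n_1\\ n_2&n_0\end{smallmatrix}\right)$. A Dynkin diagram has no multiple edges and no cycles. So $E^i$ is multiplicity free, and $b_i\leq2$.

If $D=2$, then \eqref{E:tits} gives $m_i\leq1$ and $m_{d-i}\leq1$. Since $G$ acts on $E^d$ by the sign character, the Yoneda pairing gives $b_i=m_i+m_{d-i}\leq2$.

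By \eqref{E:rank}, $b_i=2$ in all cases. In particular $\rk\Omega^2=1$, so $b_{d-1}=b_1=2$. We also see that when $D=2$, we have $m_i=1$ for $2\leq i\leq d-2$.

\smallskip
\emph{Step 2: $D=2$ and $A^H=A^{(2)}$.} By Step 1, Proposition~\ref{prop:four} applies, and \eqref{E:four} gives $D\leq3$. If $D=3$, it also gives $m_2=m_{d-2}=0$. Then $E^2\cong E^{d-2}\cong\chi\oplus\chi^2$, by Step 1. But $E^{d-2}\cong(E^2)^*\otimes E^d$, so $G$ acts trivially on $E^d$, a contradiction.

Hence $D=2$. Since $m_2=1$, \eqref{E:four} gives $m_1=0$. So the generator of $G$ acts on $A_1$ by $-1$. It follows that $A^H=A^{(2)}$ and that $\ell$ is odd.

\smallskip
\emph{Step 3: $d\leq5$.} Suppose that $d\geq6$, so that $m_2=m_3=m_4=1$. Let $S$ be the sign module; note that $\dim\uExt^i_\Lambda(S,S)=m_i$. Consider the objects
\[U=U_2[-2]\oplus U_3[-3],\qquad V=V_4[-4]\oplus V_5[-5]\]
of $\cX$, where each $U_a$ and each $V_c$ is a finite sum of shifts of $S$. Since $m_1=0$, we have $\End_{\mathsf D}(U)=\End(U_2)\times\End(U_3)$, and similarly for $V$. Moreover,
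\[\Hom_{\mathsf D}(V,U[1])=\bigoplus_{a\in\{2,3\},\ c\in\{4,5\}}\Ext^{c-a+1}_\Lambda(V_c,U_a).\]
So the triples $(U,V,\varphi)$ are the graded representations of a graded quiver with two sources, two sinks, and one arrow from each source to each sink. Its graph is a $4$-cycle. By Lemma~\ref{lem:cover} and Remark~\ref{rem:glue}, $\cX$ has indecomposable objects with cohomology of unbounded dimension. This is a contradiction.

\smallskip
\emph{Step 4: $d\neq5$.} Suppose that $d=5$, and let $r,s$ be the degrees of the relations. By Step 1 and \eqref{E:sym},
\[p(t)=1-2t+t^r+t^s-t^{\ell-s}-t^{\ell-r}+2t^{\ell-1}-t^\ell .\]
Hence $p'(1)=2(r+s)-4-\ell$, which is odd.

On the other hand, $A$ is a domain, so the kernel of $A_n\otimes A_1\to A_{n+1}$ contains no nonzero decomposable tensor. The decomposable tensors form a closed cone of dimension $\dim A_n+1$. As $\kk$ is algebraically closed, it follows that $\dim A_{n+1}\geq\dim A_n+1$. Therefore $0<p(t)\leq(1-t)^2$ on $(0,1)$, and so $p'(1)=0$. This is a contradiction.

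Thus $d=4$, and $\dim A_1=b_1=2$.
\end{proof}

\end{document}
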